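\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{df*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{$H^1$ and dyadic $H^1$ by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Treil's theorem that the dyadic square
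function, averaged in $L^2$ over a random dyadic lattice, characterizes the
Hardy space $H^1$ in any number of parameters.

The original proof rests on Calder\'on--Zygmund theory and $H^1$--BMO duality
for Hilbert-space-valued functions, applied in one variable after another.
The proof here is scalar and treats all the variables at once. It starts from
the definition of $H^1$ by the area integral, and the only estimate it quotes
is the Hardy--Littlewood maximal theorem.

The idea is to compare the Haar and Poisson expansions of a function in a
weighted $L^2$ space. Each direction of the theorem is then an application of
the Cauchy--Schwarz inequality, with the same kernel and the same construction
of the weight. The embedding of dyadic $H^1$ into $H^1$ is obtained along the
way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{description}
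\item[$X$] the product $X_1\times\dots\times X_n$, where $X_j=\R^{N_j}$. We put
$N=N_1+\dots+N_n$.
\item[$Z$, $\mu$] the set of points $z=(y,t)$ with $y\in X$ and
$t\in(0,\infty)^n$, and the measure $d\mu=dy\prod_j dt_j/t_j$ on it.
\item[$B_z$, $\Gamma(x)$] the product of balls
$\{u\in X: |u_j-y_j|<t_j \text{ for all } j\}$, and the cone
$\{z\in Z: x\in B_z\}$.
\item[$\La f\Ra_V$, $\La f,h\Ra$] the average of $f$ over a set $V$, and the
integral $\int_X fh$.
\item[$\E$] expectation with respect to the random lattice.
\item[$a\lesssim b$] $a\le Cb$, with $C$ depending only on $N_1,\dots,N_n$. We
write $a\approx b$ if also $b\lesssim a$.
\end{description}

\subsection*{Cubes and dyadic lattices}
A \emph{dyadic lattice} in $\R^N$ is a nested family of tilings, called
\emph{layers}. Layer $k\in\Z$ is a translate of the standard tiling by
half-open cubes of side $2^k$.

A dyadic lattice $\cD$ in $X$ is a product of lattices in the spaces $X_j$. Its
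layer $k\in\Z^n$ consists of the rectangles $Q_1\times\dots\times Q_n$ in which
$Q_j$ has side $2^{k_j}$, and $R_k(x)$ denotes the one that contains $x$. We
write $2^k=(2^{k_1},\dots,2^{k_n})$ and $k-1=(k_1-1,\dots,k_n-1)$. The
\emph{children} of a rectangle of layer $k$ are the $2^N$ rectangles of layer
$k-1$ inside it.

\subsection*{Random dyadic lattice}
We use the random lattice $\cD(\om)$ of \cite{T}. On the line, the endpoints of
its layer $k$ form the set $a_k+2^k\Z$. Here $a_0$ is uniform on $[0,1)$,
$a_k=a_0$ for $k<0$, and for $k>0$ an independent fair coin decides whether
$a_k$ is $a_{k-1}$ or $a_{k-1}-2^{k-1}$. In $X$ one takes independent copies in
the $N$ coordinates.

Since $a_k$ is uniform modulo $2^k$, each layer of $\cD(\om)$ is a uniformly
distributed translate of the standard one. Nothing else about the construction
will be used.

\section{Introduction and main results}

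\subsection{One parameter case}
Let $P_t(y)=c_Nt(t^2+|y|^2)^{-(N+1)/2}$ be the Poisson kernel in $\R^N$, and
let $\phi_t=t\nabla_{y,t}P_t$. Then $P_s*P_t=P_{s+t}$, $\int\phi_t=0$, and
\begin{equation}\label{poisson}
|\phi_t(y)|\lesssim P_t(y)\approx\frac{t}{(t+|y|)^{N+1}},\qquad
|\nabla_y\phi_t(y)|\lesssim\frac{t}{(t+|y|)^{N+2}}.
\end{equation}
For $z=(y,t)$ put $\phi_z(u)=\phi_t(y-u)$. The Lusin area integral of $f$ is
\begin{equation}\label{area}
Af(x)=\Big(\int_{\Gamma(x)}|F(z)|^2\,\frac{d\mu(z)}{|B_z|}\Big)^{1/2},
\qquad F(z)=\La f,\phi_z\Ra .
\end{equation}

\begin{df*}
The Hardy space $H^1$ consists of the functions $f\in L^1$ for which
$\|f\|_{H^1}:=\|Af\|_1$ is finite.
\end{df*}

Given a lattice $\cD$, let $E_kf(x)=\La f\Ra_{R_k(x)}$ and
$\Delta_k=E_{k-1}-E_k$. There are two versions of the dyadic square function:
\begin{equation}\label{square}
S_\cD f=\Big(\sum_k|\Delta_kf|^2\Big)^{1/2},\qquad
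\wt S_\cD f=\Big(\sum_kE_k|\Delta_kf|^2\Big)^{1/2}.
\end{equation}
Averaging them over the random lattice gives the quantities
\begin{equation}\label{norms}
\|f\|_S=\int_X\big[\E\,(S_{\cD(\om)}f)^2\big]^{1/2}dx,\qquad
\|f\|_{\wt S}=\int_X\big[\E\,(\wt S_{\cD(\om)}f)^2\big]^{1/2}dx .
\end{equation}

\begin{thm}[Treil \cite{T}]\label{t:one}
For $f\in L^1_\loc(\R^N)$, each of the quantities \eqref{norms} is finite
exactly when $f$ differs by a constant from a function $f_0\in H^1$. In that
case both are comparable to $\|f_0\|_{H^1}$.
\end{thm}

\subsection{Multi-parameter case}
On $X=X_1\times\dots\times X_n$, let $P_t$, $\phi_t$, $\phi_z$, $E_k$ and
$\Delta_k$ be the tensor products of their one-parameter versions. For example,
$\Delta_k=\prod_j(E^j_{k_j-1}-E^j_{k_j})$, where $E^j$ acts in the variable
$x_j$. Formulas \eqref{area}--\eqref{norms} keep their meaning, with $k$ running
over $\Z^n$, and the definition above gives the product Hardy space $H^1(X)$;
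see \cite{CF}.

The constants are replaced by the space $\cN$ of sums $f_1+\dots+f_n$, where
$f_j\in L^1_\loc(X)$ does not depend on $x_j$. The following theorem contains
Theorem~\ref{t:one} as the case $n=1$.

\begin{thm}[Treil \cite{T}]\label{t:main}
Let $n\ge1$.
\begin{enumerate}
\item For every $f\in L^1(X)$ we have
$\|f\|_S\approx\|f\|_{\wt S}\approx\|Af\|_1$. Moreover,
$\|Af\|_1\lesssim\|S_\cD f\|_1$ for every dyadic lattice $\cD$.
\item For $f\in L^1_\loc(X)$, each of the quantities \eqref{norms} is finite
exactly when $f-f_0\in\cN$ for some $f_0\in H^1(X)$. In that case both are
comparable to $\|f_0\|_{H^1}$.
\end{enumerate}
\end{thm}

\subsection{Some remarks}

\begin{rem}
The space $\cN$ is left implicit in \cite{T}. It cannot be avoided, because
every $\Delta_k$ annihilates it. One may also define $H^1$ by the condition
$Af\in L^1$ alone, among all $f$ that have a Poisson integral. The equivalence
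in part (1) holds for all such $f$; see Section~\ref{s:poisson}.
\end{rem}

\begin{rem}
The theorem implies the weaker estimate
$\E\|S_{\cD(\om)}f\|_1\lesssim\|f\|_{H^1}$, which in one parameter is due to
Davis \cite{D}. Its dual form says that averages of dyadic BMO functions lie in
BMO. This was proved by Garnett and Jones \cite{GJ}, by Pipher and Ward
\cite{PW} in two parameters, and by Chen, Li and Ward \cite{CLW} on products of
spaces of homogeneous type. For related results with finitely many lattices see
\cite{LPW,KLPW}. The multi-parameter inequality
$\|Af\|_1\lesssim\|S_\cD f\|_1$ is traced in \cite{T} to Pipher's thesis.
\end{rem}

\begin{rem}
The proof in \cite{T} uses three theorems about Hilbert-space-valued functions:
the $H^1\to L^1$ bound for Calder\'on--Zygmund operators, the equivalence of the
atomic and area integral definitions of $H^1$, and $H^1$--BMO duality in its
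continuous and dyadic forms. We use none of these, even for scalar functions.
Apart from textbook facts about the Poisson kernel, we need only the
Hardy--Littlewood maximal theorem, in the form
\begin{equation}\label{max}
\big\|\sup_t P_t*|\gamma|\,\big\|_p\le C_p\|\gamma\|_p,\qquad 1<p<\infty .
\end{equation}
For $n=1$ see \cite[Chapters I and III]{S}. The general case follows by applying
that case in each variable.
\end{rem}

\begin{rem}
The devices used below are not new. Comparing two expansions through their
mutual kernel and the maximal function of a small power is the method of Frazier
and Jawerth \cite{FJ}. Deriving an unweighted estimate from a weighted $L^2$
estimate, with a weight made from the function itself, is familiar from the work
of Rubio de Francia \cite{RdF}. A function like our $g$ appears in the
factorization of tent spaces by Cohn and Verbitsky \cite{CV}; see also \cite{H}.
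The exponent $1/2$ in \eqref{modulus} corresponds to the H\"older exponent of
the kernel in \cite{T}. The point of this note is that a square-integral bound
on the mutual kernel (Lemma~\ref{l:kernel}) is enough, and that it gives both
directions of the theorem in any number of parameters.
\end{rem}

\section{Proof for integrable functions}\label{s:proof}

In this section $f\in L^1(X)$. We first bound the Haar and Poisson coefficients
of $f$ in terms of each other. Then we estimate the kernel in these bounds,
construct a weight, and apply Cauchy--Schwarz.

To handle both square functions together, put
\[
D_kf(x)=\max_{R_k(x)}|\Delta_kf| .
\]
The function $\Delta_kf$ is constant on each child of $R_k(x)$, so
\begin{equation}\label{compare}
2^{-N/2}S_\cD f\le\wt S_\cD f\le\Big(\sum_k(D_kf)^2\Big)^{1/2}.
\end{equation}
If $R_k(x)=\prod_jQ_j$, the value of $\Delta_kf$ on the child $\prod_jQ_j'$ is
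$\La f,h\Ra$, where
\begin{equation}\label{haar}
h=h_1\otimes\dots\otimes h_n,\qquad
h_j=\frac{\1_{Q_j'}}{|Q_j'|}-\frac{\1_{Q_j}}{|Q_j|}.
\end{equation}
Thus $D_kf(x)$ is the largest of the $2^N$ numbers $|\La f,h\Ra|$. We use the
same notation for the vector function $\phi_z$, with $|\cdot|$ the Euclidean
norm.

\subsection{Two expansions}

\begin{lm}\label{l:expand}
For every dyadic lattice,
\begin{align}
|F(z)|&\le\sum_k\int_XD_k\phi_z(x)\,|\Delta_kf(x)|\,dx,\label{exp1}\\
D_kf(x)&\le2^n\int_ZD_k\phi_z(x)\,|F(z)|\,d\mu(z).\label{exp2}
\end{align}
\end{lm}

\begin{proof}
The sum of $\Delta_k\phi_z$ over $-m<k_j\le m$ is
$\prod_j(E^j_{-m}-E^j_m)\phi_z$. It tends to $\phi_z$ uniformly as
$m\to\infty$, since each factor of $\phi_z$ is integrable and uniformly
continuous. As $\La f,\Delta_k\phi_z\Ra=\La\Delta_kf,\Delta_k\phi_z\Ra$, we get
\eqref{exp1}.

Inequality \eqref{exp2} is Calder\'on's formula. In one parameter
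$|\widehat{\phi_t}(\xi)|^2=2t^2|\xi|^2e^{-2t|\xi|}$, and so
\[
2\int_a^b|\widehat{\phi_t}|^2\,\frac{dt}{t}
=\widehat{\Psi_a}-\widehat{\Psi_b},
\qquad\text{where }\Psi_a=(P_t-t\partial_tP_t)\big|_{t=2a}.
\]
Note that $\int\Psi_a=1$ and $|\Psi_a|\lesssim P_a$. Hence, for $h$ as in
\eqref{haar}, the functions
\begin{equation}\label{calderon}
2^n\int_{\{1/m<t_j<m\ \forall j\}}\La h,\phi_z\Ra\cdot\phi_z\,d\mu(z)
=\bigotimes_j\,(\Psi_{1/m}-\Psi_m)*h_j
\end{equation}
tend to $h$ boundedly and almost everywhere. Integrating against $f$ gives
$|\La f,h\Ra|\le2^n\int|\La h,\phi_z\Ra|\,|F(z)|\,d\mu(z)$. Now take the
maximum over $h$.
\end{proof}

\subsection{The kernel}
For $(x,s)$ and $(y,t)$ in $Z$, put $d_j=s_j+t_j+|x_j-y_j|$ and
\[
K(x,s;y,t)=\prod_j\frac{(s_jt_j)^{2/3}}{d_j^{\,N_j+4/3}},\qquad
\theta(s,t)=\prod_j\min\Big(\frac{s_j}{t_j},\frac{t_j}{s_j}\Big)^{1/3}.
\]
Both functions are symmetric, and
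\begin{equation}\label{theta}
\int\theta(s,t)\prod_j\frac{dt_j}{t_j}\lesssim1,\qquad
\sum_k\theta(2^k,t)\lesssim1 .
\end{equation}
We measure the kernel of Lemma~\ref{l:expand} against $K$ by the ratio
\[
b_k(x,z)=\frac{(D_k\phi_z(x))^2}{K(x,2^k;z)} .
\]

\begin{lm}\label{l:kernel}
For every lattice, and for the random lattice, respectively,
\[
\int_Zb_k(x,z)\,d\mu(z)\lesssim1,\qquad
\sum_k\int_X\E\,b_k(x,z)\,dx\lesssim1 .
\]
\end{lm}

\begin{proof}
It is enough to show that for every lattice
\begin{equation}\label{slice}
\int_Xb_k(x,(y,t))\,dy\lesssim\theta(2^k,t).
\end{equation}
Indeed, the first claim then follows from \eqref{theta}. The distribution of a
random layer is invariant under translations, so $\E\,b_k(x,(y,t))$ depends on
$x$ and $y$ only through $x-y$. Its integral in $x$ therefore equals its
integral in $y$, and \eqref{theta} gives the second claim.

Both sides of \eqref{slice} are products over $j$, so we may assume that $n=1$.
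By dilation we may assume that $k=0$. Write $d=1+t+|x-y|$. For each of the $2^N$
functions $h$ in \eqref{haar} we must show that
\[
t^{-2/3}\int|\phi_t*h(y)|^2\,d^{N+4/3}\,dy\lesssim\min(t,1/t)^{1/3}.
\]
The function $h$ is bounded by $2^N$, has integral zero, and is supported in a
unit cube containing $x$.

Where $d\ge4N$, we have $t+|y-u|\ge d/2$ for all $u$ in that cube. The
cancellation of $h$ and \eqref{poisson} give
$|\phi_t*h(y)|\lesssim t\,d^{-N-2}$. This region contributes at most a constant
times
\[
t^{4/3}\int d^{-N-8/3}\,dy\approx t^{4/3}(1+t)^{-8/3}\le\min(t,1/t)^{4/3}.
\]

The region $d<4N$ is empty unless $t<4N$. Here we use the cancellation of
$\phi_t$. Since $h$ is a combination of the indicators of two cubes,
$\|h(\cdot-u)-h\|_2\lesssim|u|^{1/2}$. By Minkowski's inequality,
\begin{equation}\label{modulus}
\|\phi_t*h\|_2\le\int|\phi_t(u)|\,\|h(\cdot-u)-h\|_2\,du
\lesssim\int P_t(u)\,|u|^{1/2}\,du\lesssim t^{1/2}.
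\end{equation}
So this region contributes at most a constant times $t^{-2/3}\,t=t^{1/3}$.
\end{proof}

\subsection{The weight}
Let $G$ be a strictly positive function in $L^1(X)$. Put $\e=1/(3N)$, $p=1+\e$
and $\gamma=G^{1/p}$. For $z=(y,t)$, let $U_z$ be the product of the closed
cubes with centers $y_j$ and sides $2t_j$. Define
\[
g(z)=\La\gamma\Ra_{U_z}^{\,p},\qquad
\gamma^*=\sup_tP_t*\gamma,\qquad w=(\gamma^*)^p .
\]
By \eqref{max},
\begin{equation}\label{wnorm}
\|w\|_1\lesssim\|\gamma\|_p^p=\|G\|_1 .
\end{equation}
If $V\subset U_z$ and $|V|\approx|U_z|$, Jensen's inequality gives
$\La1/G\Ra_V\ge\La\gamma\Ra_V^{-p}\gtrsim1/g(z)$. In particular,
\begin{equation}\label{jensen}
\frac1{g(z)}\lesssim\La1/G\Ra_{B_z},\qquad
\frac1{g(x,2^k)}\lesssim E_{k-1}(1/G)(x).
\end{equation}

\begin{lm}\label{l:weight}
If $\zeta\in\Gamma(x)$, then
\[
\int_ZK(\zeta;z)\,g(z)\,d\mu(z)\lesssim w(x),\qquad
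\sum_k\int_XK(\zeta;y,2^k)\,g(y,2^k)\,dy\lesssim w(x).
\]
\end{lm}

\begin{proof}
Let $\zeta=(x',s)$. Replacing $x'$ by $x$ changes each $d_j$ by a factor of at
most $2$. By \eqref{theta}, it is therefore enough to prove that
\begin{equation}\label{wslice}
\int_XK(x,s;y,t)\,g(y,t)\,dy\lesssim\theta(s,t)\,w(x).
\end{equation}
There are two bounds for the average of $\gamma$ over $U_{(y,t)}$:
\begin{equation}\label{two}
\La\gamma\Ra_{U_{(y,t)}}\lesssim P_t*\gamma(y),\qquad
\La\gamma\Ra_{U_{(y,t)}}\lesssim\gamma^*(x)\prod_j(d_j/t_j)^{N_j}.
\end{equation}
The first follows from \eqref{poisson}. The second follows from the first,
because $U_{(y,t)}\subset U_{(x,d)}$ with $d=(d_1,\dots,d_n)$. Multiply the
first bound by the power $\e$ of the second. Since $N_j\e\le1/3$ and
$d_j\ge t_j$, we get
\begin{align*}
K(x,s;y,t)\,g(y,t)
&\lesssim\gamma^*(x)^\e\,(P_t*\gamma)(y)
   \prod_j\frac{s_j^{2/3}t_j^{1/3}}{d_j^{\,N_j+1}}\\
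&\lesssim\gamma^*(x)^\e\,(P_t*\gamma)(y)\;\theta(s,t)\,P_{s+t}(x-y).
\end{align*}
The last step uses \eqref{poisson} and the inequality
$s^{2/3}t^{1/3}/(s+t)\le\min(s/t,t/s)^{1/3}$ in each variable. The integral in
$y$ of the last line is $\theta(s,t)\,\gamma^*(x)^\e\,P_{s+2t}*\gamma(x)$, which
is at most $\theta(s,t)\,w(x)$.
\end{proof}

\subsection{Two weighted estimates}

\begin{prop}\label{p:weighted}
Let $G$ and $w$ be as above. For the random lattice, and for every lattice
$\cD$, respectively,
\begin{align}
\int_X\E\sum_k(D_kf)^2\,\frac{dx}{w}
&\lesssim\int_X(Af)^2\,\frac{dx}{G},\label{upper}\\
\int_X(Af)^2\,\frac{dx}{w}
&\lesssim\int_X(S_\cD f)^2\,\frac{dx}{G}.\label{lower}
\end{align}
\end{prop}

\begin{proof}
Apply Cauchy--Schwarz to \eqref{exp2}:
\[
(D_kf(x))^2\lesssim\int_ZK(x,2^k;z)\,g(z)\,d\mu(z)\cdot
\int_Zb_k(x,z)\,\frac{|F(z)|^2}{g(z)}\,d\mu(z).
\]
By Lemma~\ref{l:weight}, the first factor is $\lesssim w(x)$. Divide by $w(x)$,
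take the expectation, sum in $k$ and integrate in $x$. By Lemma~\ref{l:kernel},
the left side of \eqref{upper} is at most a constant times $\int|F|^2g^{-1}d\mu$.
By \eqref{jensen} and Tonelli's theorem,
\[
\int_Z\frac{|F|^2}{g}\,d\mu
\lesssim\int_Z|F(z)|^2\,\La1/G\Ra_{B_z}\,d\mu(z)
=\int_X(Af)^2\,\frac{dx}{G}.
\]
This proves \eqref{upper}.

Now apply Cauchy--Schwarz to \eqref{exp1}:
\[
|F(z)|^2\le\sum_k\int_XK(z;x,2^k)\,g(x,2^k)\,dx\cdot
\sum_k\int_Xb_k(x,z)\,\frac{|\Delta_kf(x)|^2}{g(x,2^k)}\,dx .
\]
Call the second factor $\Phi(z)$. If $z\in\Gamma(u)$, the first factor is
$\lesssim w(u)$ by Lemma~\ref{l:weight}. Hence
\[
\frac{Af(u)^2}{w(u)}\lesssim\int_{\Gamma(u)}\Phi(z)\,\frac{d\mu(z)}{|B_z|}.
\]
Integrating in $u$, we bound the left side of \eqref{lower} by a constant times
$\int\Phi\,d\mu$. By Lemma~\ref{l:kernel}, this is at most a constant times
\begin{equation}\label{last}
\sum_k\int_X\frac{|\Delta_kf(x)|^2}{g(x,2^k)}\,dx
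\lesssim\sum_k\int_X|\Delta_kf|^2\,E_{k-1}(1/G)\,dx
=\int_X(S_\cD f)^2\,\frac{dx}{G}.
\end{equation}
Here we used \eqref{jensen} and the fact that $\Delta_kf$ is constant on the
rectangles of layer $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,\textup{(1)}]
Each estimate of Proposition~\ref{p:weighted} has the form
$\int\sigma^2/w\lesssim\int\tau^2/G$, where $\sigma,\tau\ge0$ do not depend on
$G$. If $\tau\in L^1$, take $G=\tau+\delta e^{-|x|}$ with $\delta>0$. By
Cauchy--Schwarz and \eqref{wnorm},
\[
\|\sigma\|_1^2\le\|w\|_1\int_X\frac{\sigma^2}{w}
\lesssim\|G\|_1\int_X\frac{\tau^2}{G}\le\|G\|_1^2 .
\]
Letting $\delta\to0$ gives $\|\sigma\|_1\lesssim\|\tau\|_1$.

Thus \eqref{lower} yields $\|Af\|_1\lesssim\|S_\cD f\|_1$ for every $\cD$.
Together with \eqref{compare} and \eqref{upper}, this gives
\[
\|Af\|_1\lesssim\E\|S_{\cD(\om)}f\|_1\le\|f\|_S\lesssim\|f\|_{\wt S}
\lesssim\|Af\|_1 .\qedhere
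\]
\end{proof}

\section{Appendix: functions that are only locally integrable}

\subsection{Proof of Theorem~\ref{t:main}\,\textup{(2)}}
If $f-f_0\in\cN$ and $f_0\in H^1$, then $f$ and $f_0$ have the same dyadic
square functions, and part (1) applies to $f_0$.

Conversely, let $f\in L^1_\loc$, and suppose that one of the quantities
\eqref{norms} is finite. By \eqref{compare}, $\|f\|_S<\infty$, so
$S_{\cD(\om)}f\in L^1$ almost surely. The probability that a given bounded set
lies in a single rectangle of layer $(l,\dots,l)$ tends to $1$ as
$l\to\infty$. So we can fix a lattice $\cD$ such that $S_\cD f\in L^1$ and every
bounded set lies in a rectangle of $\cD$.

For $R$ in layer $k$ put $\Delta_Rf=\1_R\Delta_kf$. On $L^2$, the $\Delta_R$ are
orthogonal projections with mutually orthogonal ranges. We first show that
$\sum_R\Delta_Rf$ converges in $L^1$.

Take a strictly positive $G\in L^1$ with $G\ge S_\cD f$, and let
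$w_R=\inf_Rw$. The second bound in \eqref{two}, with $s=t=2^k$, gives
$g(y,2^k)\lesssim w_R$ for $y\in R$. Inequality \eqref{last} does not use the
integrability of $f$, and it now shows that
\[
\sum_R\|\Delta_Rf\|_2^2/w_R\lesssim\|G\|_1<\infty .
\]
Let $|\varphi|\le1$. A rectangle with $w_R>\lambda$ lies in $\{w>\lambda\}$, so
by Bessel's inequality
\[
\sum_Rw_R\|\Delta_R\varphi\|_2^2
=\int_0^\infty\sum_{R:\,w_R>\lambda}\|\Delta_R\varphi\|_2^2\,d\lambda
\le\int_0^\infty|\{w>\lambda\}|\,d\lambda=\|w\|_1 .
\]
Pairing with $\varphi$ and using Cauchy--Schwarz, we find that for every finite
$\cF\subset\cD$
\[
\Big\|\sum_{R\in\cF}\Delta_Rf\Big\|_1^2
\le\|w\|_1\sum_{R\in\cF}\|\Delta_Rf\|_2^2/w_R .
\]
Hence $\sum_R\Delta_Rf$ converges in $L^1$ to a function $f_0$. The difference
$f'=f-f_0$ satisfies $\Delta_kf'=0$ for all $k$.

Next we check that $f'\in\cN$. Sum $\Delta_kf'$ over $-m<k_j\le l$ and let
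$m\to\infty$ in $L^1_\loc$. This gives $\prod_j(I-E^j_l)f'=0$. So on each
rectangle of layer $(l,\dots,l)$, the function $f'$ is a sum of functions each
independent of some $x_j$. Let $T_j$ denote the average in $x_j$ over
$[0,1]^{N_j}$. Then
\begin{equation}\label{null}
\prod_j(I-T_j)f'=0
\end{equation}
on each such rectangle that contains $[0,1]^N$. These rectangles exhaust $X$, so
\eqref{null} holds on $X$. Expanding the product shows that $f'\in\cN$.

Finally, $\|f_0\|_S=\|f\|_S<\infty$, and so $f_0\in H^1$ by part (1).\qed

\subsection{Functions with a Poisson integral}\label{s:poisson}
Suppose that $f$ is integrable against $\prod_j(1+|x_j|)^{-N_j-1}$. We show that
still $\|f\|_S\approx\|f\|_{\wt S}\approx\|Af\|_1$.

In the variable $x_j$ we have $\int h_j=0$ and
$|\nabla\Psi_a(x_j)|\lesssim|x_j|^{-N_j-1}$, uniformly in $a$. The functions
\eqref{calderon} are therefore dominated by $C_h\prod_j(1+|x_j|)^{-N_j-1}$. So
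\eqref{exp2} holds for $f$, and with it \eqref{upper} and the estimates
$\|f\|_S\lesssim\|f\|_{\wt S}\lesssim\|Af\|_1$.

If $\|f\|_S<\infty$, write $f=f_0+f'$ as above. The operators $T_j$ preserve our
integrability condition. By \eqref{null}, $f'$ is then a sum of functions that
satisfy this condition and are each independent of some $x_j$. Such functions
are orthogonal to every $\phi_z$. Hence $Af=Af_0$, and
$\|Af\|_1\approx\|f_0\|_S=\|f\|_S$.

\end{document}
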